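# Decidability of almost-sure termination and inference for guarded Generative Datalog

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study termination and exact inference for Generative Datalog, the extension of Datalog whose rules may sample values. Our programs use arbitrary atomless distributions, together with finite distributions that have fixed rational probabilities. For weakly frontier-guarded programs we prove that the probability of termination is a computable algebraic number, and that almost-sure termination is decidable in doubly exponential space. The same bound holds for comparing the probability of a union of conjunctive queries with a rational number, even when infinite outcomes are counted. For frontier-guarded programs we also decide almost-sure termination on all databases, and we show that its data complexity is coNP-complete.

## 1 Introduction

Generative Datalog (Bárány et al. 2017) is a declarative probabilistic language in which the head of a rule may draw a value from a distribution. Grohe et al. (2022) extended it to continuous distributions, and Alviano et al. (2023) added negation. A program is executed by a randomized version of the chase. A sample can be a new value that triggers further samples, so an execution need not stop.

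The semantics of the language is well understood, but little is known about deciding its properties. The available termination criterion is weak acyclicity, which makes every execution finite and takes no account of probabilities. Grohe et al. point out that termination with probability 1 is often enough in practice. They leave open the study of criteria that go beyond weak acyclicity and take probabilities into account.

No complete decidable criterion exists for all programs, because chase termination is undecidable even without random choices. It is therefore natural to turn to guarded rules, for which the deterministic problem is decidable (Calautti et al. 2015, 2022). The chase of such rules has the shape of a tree. However, the tree does not grow like a branching process, since facts travel upwards as well as downwards. A subtree can be resumed many times with new information, and each time it must respect its earlier random choices.

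In this paper we solve the problem for weakly frontier-guarded programs, and we obtain two main results.

The first concerns finite outcomes. We construct a system of polynomial equations whose least nonnegative solution gives the probability of termination. This yields an exact criterion for almost-sure termination, which can be checked in 2EXPSPACE. The problem is 2EXPTIME-hard. Finiteness of the expected size of the chase is decidable as well.

The second result concerns infinite outcomes, which the least solution does not see. We show that the probability of a query is the minimum of a polynomial over those solutions of the same system that satisfy some linear constraints. Exact inference is thus possible in 2EXPSPACE even for programs that never stop.

## 2 Syntax and semantics

**Programs.** There are two kinds of distribution symbols, each with an arity.

- A *coin* $c$ has a fixed distribution on finitely many constants, with positive rational probabilities.
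- A *continuous symbol* $f$ assigns, measurably, an atomless distribution on the reals to each tuple of arguments. For instance, $f[x]$ may be Gaussian with mean $x$.

A *rule* has the form $B\to H$. The body $B$ is a nonempty finite set of atoms over variables and constants. The head $H$ is an atom in which one argument may be a *random term* $\delta[\bar x]$. Here $\delta$ is a distribution symbol and $\bar x$, the *signature*, is a tuple of variables. The variables of $H$, including those of $\bar x$, form the *frontier* and must occur in $B$. We require:

> (S) The signature of a continuous symbol contains the whole frontier.

In the semantics of Grohe et al., each rule draws its own sample for each instantiation of its head. This corresponds to giving each rule a private symbol whose signature is the frontier, so (S) always holds there. We also allow shared symbols, and coins with shorter signatures, as in the event signatures of Bárány et al.

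A *program* $\Pi$ is a finite set of rules. A *database* $D$ is a finite set of atoms over constants, and it may use any predicate. A *query* $Q$ is a finite union of Boolean conjunctive queries.

**Semantics.** The value of $\delta[\bar t]$ is sampled when it is first needed and is reused afterwards. Almost surely, every atomless sample differs from all constants involved and from all earlier samples. Rules and queries only test equality. Up to isomorphism we can therefore represent the sample $f[\bar t]$ by the formal term $f(\bar t)$, and we do so from now on.

A *world* $\omega$ chooses a value $\omega(c,\bar t)$ for each coin $c$ and each tuple $\bar t$ of ground terms, independently and with the distribution of $c$. The *chase* is the least set of atoms that contains $D$ and is closed under the rules, where $c[\bar t]$ denotes $\omega(c,\bar t)$ and $f[\bar t]$ denotes $f(\bar t)$. We write

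- $p_{\rm fin}$ for the probability that the chase is finite;
- $p_{\rm fin}(Q)$ for the probability that it is finite and satisfies $Q$;
- $p(Q)$ for the probability that it satisfies $Q$.

The program *terminates almost surely* on $D$ if $p_{\rm fin}=1$. Grohe et al. regard infinite outcomes as errors, which leads to $p_{\rm fin}(Q)$. Bárány et al. keep them, which leads to $p(Q)$.

**Dialects.** We use the standard notions for existential rules (Baget et al. 2011). A program is *frontier-guarded* if, in each rule, some body atom contains the frontier.

The *affected* predicate positions form the least set with two properties. It contains each head position that holds a continuous symbol. It also contains each head position that holds an *affected variable*, that is, a variable all of whose body occurrences are in affected positions. By induction, terms other than constants occur only in affected positions of the chase.

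A program is *weakly frontier-guarded* if, in each rule, some body atom contains all affected frontier variables. This class includes all frontier-guarded programs and all programs without continuous symbols.

**Example 2.1.** Let $c$ give 1 with probability $p$ and 0 otherwise, let $D=\{N(a)\}$, and consider

```
N(x)   -> C(x,c[x])        E1(x,y)          -> N(y)
C(x,0) -> Done(x)          E2(x,y)          -> N(y)
C(x,1) -> E1(x,f[x])       E1(x,y), Done(y) -> E2(x,g[x])
                           E2(x,y), Done(y) -> Done(x)
```

The second child of $x$ is created only after the first has reported back. The probability of termination is the least nonnegative solution of $t=1-p+pt^2$. So the program terminates almost surely exactly when $p\le 1/2$, although it is not weakly acyclic.

## 3 Finite outcomes

Fix a weakly frontier-guarded program $\Pi$, a database $D$ and a query $Q$, of total size $n$. Let $C$ be the set of their constants, including the values of coins.

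We use a set $K\subseteq C$ of *global* constants. It contains the constants of $\Pi$ and $Q$ and has the following property:

> (G) Whenever a rule body is mapped into the chase, the image of the frontier lies in the union of $K$ and the terms of a single atom of the chase.

The choice $K=C$ always satisfies (G), and we make it until Section 3.3.

### 3.1 Preparatory results

We first arrange all the terms that the chase can produce in a tree that does not depend on $\omega$.

**Definition 3.1 (Tree).** The root has the *bag* $C$. Let $v$ be a node, $f$ a continuous symbol, and $\bar t$ a tuple of the arity of $f$ over the bag of $v$. If $v$ is the root or $v$ is an entry of $\bar t$, then the term $f(\bar t)$ is a child of $v$. Its bag consists of $f(\bar t)$, the entries of $\bar t$, and $K$.

Apart from the node itself, a bag contains only constants and proper subterms of the node. So the parent of $f(\bar t)$ is unique: it is the deepest entry of $\bar t$, or the root if all entries are constants. We call a set of terms *local* if it is contained in some bag.

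**Lemma 3.2.**

(a) The nodes whose bags contain a given term form a connected set.

(b) Every local set has a topmost node whose bag contains it, called its *home*. The home is the root if the set consists of constants. Otherwise it is a member of the set.

(c) The terms of every atom of the chase form a local set.

*Proof.* If a set lies in the bag of a non-root node $v$ and does not contain $v$, then it also lies in the bag of the parent of $v$. Repeating this step proves (a) and (b).

For (c) we use induction on derivations. By (G), the image of the frontier is local. This settles heads without a continuous symbol, since constants of $\Pi$ belong to every bag. If the head contains $f[\bar t]$, then by (b) the term $f(\bar t)$ is a child of the home of $\bar t$. By (S), its bag contains all terms of the head. ∎

A rule body can be matched across many bags. As is usual for frontier-guarded rules, we assemble such matches from partial ones.

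**Definition 3.3 (Facts and clauses).** A *fact* is one of the following objects, provided its terms form a local set:

- an atom;
- an expression $\mathit{Val}_c(\bar t,k)$, where $k$ is a value of the coin $c$;
- a *match* $\langle A,h\rangle$, where $A$ is a nonempty subset of a rule body or of a disjunct of $Q$, and $h$ is a partial map from the variables of $A$ to terms. The terms of the match are those in the range of $h$.

The *coin facts* are the facts $\mathit{Val}_c(\bar t,\omega(c,\bar t))$. The *query facts* are the matches $\langle q,\emptyset\rangle$ for the disjuncts $q$ of $Q$. The *clauses* are the following implications, whenever all their terms together form a local set.

1. $h(\alpha)\Rightarrow\langle\{\alpha\},h\rangle$, where $h$ is defined on all variables of the atom $\alpha$.
2. $\langle A,h\rangle\Rightarrow\langle A,h'\rangle$, where $h'$ is a restriction of $h$.
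3. $\langle A,h\rangle,\langle A',h'\rangle\Rightarrow\langle A\cup A',h\cup h'\rangle$. Here $A$ and $A'$ come from the same body or disjunct, and $h$ and $h'$ are both defined, and equal, on every variable common to $A$ and $A'$.
4. $\langle B,h\rangle\Rightarrow h(H)$, where $B\to H$ is a rule without a coin and the domain of $h$ is its frontier.
5. $\langle B,h\rangle,\mathit{Val}_c(h(\bar x),k)\Rightarrow H'$. Here $B\to H$ is a rule with the random term $c[\bar x]$, the domain of $h$ is its frontier, and $H'$ is $h(H)$ with $k$ in place of the random term.

A clause or coin fact *belongs to* the home of its terms. If the random term of a clause of kind 4 evaluates to the node $u$, we say that the clause *creates* $u$, and we call its premise a *trigger* of $u$.

Let $M$ be the closure of $D$ and the coin facts under the clauses.

**Lemma 3.4.** The atoms of $M$ are exactly those of the chase. A match $\langle A,h\rangle$ is in $M$ if and only if $h$ extends to a homomorphism from $A$ to the chase. In particular, the chase satisfies $Q$ if and only if $M$ contains a query fact.

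*Proof.* Each clause is sound for this reading. For the converse we prove a claim. Let $g$ map $A$ into the atoms of $M$, and let $v$ be a node. Then $\langle A,g_v\rangle\in M$, where $g_v$ is the restriction of $g$ to the variables that it sends into the bag of $v$.

Assign to each $\alpha\in A$ a node whose bag contains the terms of $g(\alpha)$. Take a finite subtree that contains these nodes and $v$, and orient it away from $v$. Let $A_u$ be the set of atoms assigned to $u$ or beyond. We show, from the leaves towards $v$, that each nonempty $A_u$ has a match in $M$ whose map is $g$ restricted to the variables of $A_u$ sent into the bag of $u$.

Split $A_u$ into the single atoms assigned to $u$ and the nonempty sets $A_{u'}$ for the next nodes $u'$. Clause 1 handles the single atoms. By Lemma 3.2(a), a variable of $A_{u'}$ that is sent into the bag of $u$ is also sent into the bag of $u'$. So clause 2 gives the required match for $A_{u'}$. Again by Lemma 3.2(a), a variable common to two parts is sent into the bag of $u$. Hence clause 3 joins the parts, and the claim follows.

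Now use induction on chase derivations. The image of a frontier lies in some bag, so the claim and clause 2 give the premise $\langle B,h\rangle$ of clause 4 or 5. Thus $M$ contains the chase. The claim and clause 2 then give the statement on matches. ∎

The *interface* $I(u)$ of a non-root node $u$ is the set of facts over its bag that do not mention $u$. All of these are also facts over the bag of its parent. For the root, the interface is the set of all facts over its bag. By Lemma 3.2, the following holds for non-root $u$:

> (∗) A fact occurring in a clause of the subtree of $u$ either lies in $I(u)$ or mentions a node of that subtree. Facts that mention such a node occur in no clause outside the subtree.

Let $S\subseteq I(v)$ and $d\in\mathbb N\cup\{\infty\}$. We write $M_v^d(S)$ for the closure of $S$ under the coin facts and clauses that belong to nodes of the subtree of $v$ at depth less than $d$. Depth is measured from the root of the whole tree. We put
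$$\Phi_v^d(S)=M_v^d(S)\cap I(v).$$
This operator is extensive, monotone and idempotent. We omit $d$ when $d=\infty$. Finite values of $d$ are needed only in Section 4.

**Lemma 3.5.**

(a) If $u$ is not the root and $S\subseteq I(u)$ contains no trigger of $u$, then $M_u^d(S)$ consists of $S$ and coin facts, and $\Phi_u^d(S)=S$.

(b) Let $v$ have depth less than $d$. Let $W$ be a set of facts over its bag that contains the coin facts of $v$ and is closed under the clauses of $v$. Put $W_u=W\cap I(u)$, and suppose that $\Phi_u^d(W_u)=W_u$ for every child $u$. Then
$$M_v^d(W\cap I(v))\subseteq W\cup\bigcup_u M_u^d(W_u),$$
and the only facts over the bag of $v$ on the right are those of $W$.

*Proof.* (a) A clause that belongs to a node $w$ in the subtree of $u$ mentions $w$. Either $w$ occurs in a premise that is an atom or a match, or the clause creates $w$. In the second case the premise is a trigger of $w$, and if $w\ne u$ this trigger mentions the parent of $w$. So each clause needs a trigger of $u$, or an atom or match that mentions a node of the subtree. Neither is available, so no clause applies. The coin facts of the subtree mention nodes of the subtree, so they lie outside $I(u)$.

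(b) By (∗), a fact of $M_u^d(W_u)$ that mentions no node of the subtree of $u$ lies in $\Phi_u^d(W_u)=W_u$. This gives the last assertion. It also shows that if the premises of a clause of $v$ are in the union, then they are in $W$. Likewise, if the premises of a clause from the subtree of $u$ are in the union, then they are in $M_u^d(W_u)$. Hence the union is closed under the relevant clauses. It contains the relevant coin facts and $W\cap I(v)$, so the inclusion follows. ∎

Given an input $S\subseteq I(v)$, call a non-root node in the subtree of $v$ *active* if $M_v(S)$ contains one of its triggers.

Consider the input $D$ at the root. Each active node is the home of an atom, namely the conclusion of a clause that creates it. Conversely, the first atom or match in a derivation that mentions a node $u$ must come from a clause that creates $u$. So the home of each atom of the chase is the root or an active node. Since each node is the home of finitely many atoms, the chase is finite exactly when finitely many nodes are active.

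Information on an interface can only grow, so a subtree has a bounded dialogue with its parent. We record this dialogue by a strictly increasing reactive sequence, a device that Gabbrielli et al. (2010) used for the derivation forests of single-headed Constraint Handling Rules.

**Definition 3.6 (Reactive sequence, strategy).** A *reactive sequence* for a non-root node $u$ is a sequence $\tau=(S_1,O_1)\cdots(S_r,O_r)$ of pairs of subsets of $I(u)$ such that
$$S_1\subseteq O_1\subsetneq S_2\subseteq O_2\subsetneq\cdots\subsetneq S_r\subseteq O_r$$
and $S_1$ contains a trigger of $u$. The empty sequence $\varepsilon$ is allowed.

A set $S$ is a *question after* $\tau$ if $\tau(S,S)$ is a reactive sequence. A *strategy* assigns to each $\tau$ and each question $S$ after $\tau$ an *answer* $O$ with $S\subseteq O\subseteq I(u)$. It *follows* $\tau$ if, for every $i$, it answers $O_i$ to $S_i$ after the first $i-1$ pairs. The *true strategy* of $u$ always answers $\Phi_u(S)$.

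Given strategies for its children, a node $v$ answers its own questions by the following *saturation procedure*. It keeps a set $W$, which initially consists of its coin facts and is retained between questions. On receiving a question $S$, it adds $S$ to $W$ and proceeds as follows.

1. Close $W$ under the clauses of $v$.
2. Look for the first child $u$, in a fixed order, such that $W\cap I(u)$ contains a trigger of $u$ and is not the latest answer of $u$. If there is one, ask it $W\cap I(u)$, add its answer to $W$, and return to step 1.
3. Otherwise, answer $W\cap I(v)$.

The root runs the procedure once, with $S=D$. The set $W$ only grows, so the exchanges with each child form a reactive sequence. In particular, the procedure stops.

**Lemma 3.7.** Suppose that the children of $v$ use their true strategies. Then $v$ answers $\Phi_v(S)$ to each question $S$. The nodes strictly below $v$ that are active for $S$ are exactly those that are active for the latest question of some child that has been asked.

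*Proof.* Questions increase, so $W\subseteq M_v(S)$ throughout. At step 3, each set $W_u=W\cap I(u)$ either has no trigger of $u$ or is an answer of $u$. In both cases $\Phi_u(W_u)=W_u$, by Lemma 3.5(a) or by idempotence. Lemma 3.5(b) now gives
$$M_v(S)=W\cup\bigcup_u M_u(W_u),$$
and the facts of this set over the bag of $v$ are those of $W$. This proves the first assertion.

If $u$ was never asked, Lemma 3.5(a) shows that its subtree has no active node. If its latest question was $S'$, then $W_u=\Phi_u(S')$, and hence $M_u(W_u)=M_u(S')$. This proves the second assertion. ∎

### 3.2 Decidability of almost-sure termination

The *shape* of a node $f(\bar t)$ is obtained by renaming the entries of $\bar t$ outside $K$ to $a_1,a_2,\dots$ in order of first occurrence. For two nodes of the same shape, the renaming extends to an isomorphism of their subtrees that preserves the clauses and the distribution of the coin facts. We identify their reactive sequences and order their children in the same way.

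Take a variable $z_\tau$ for each shape and each nonempty reactive sequence $\tau$ of that shape, and put $z_\varepsilon=1$.

A *run* $\rho$ at $v$ for $\tau$ consists of values for the coins that belong to $v$ and of a reactive sequence $\rho(u)$ for each child $u$. We require that, with these coin values and with the answers listed in the $\rho(u)$, the procedure answers the questions of $\tau$ as in $\tau$ and asks each child exactly the questions of $\rho(u)$. Let $\pi(\rho)$ be the probability of the coin values, and define
$$P_\tau(z)=\sum_{\rho\text{ a run for }\tau}\ \pi(\rho)\prod_{u}z_{\rho(u)}.$$
Runs at the root are defined in the same way, for the input $D$ and an arbitrary answer. Let $R(z)$ be the corresponding sum over all runs at the root. Let $R_Q(z)$ be the sum over those whose answer contains a query fact.

**Lemma 3.8.** Suppose that the strategies of the children of $v$ are random, and are independent of each other and of the coins of $v$. Suppose that each follows each sequence $\sigma$ with probability $z_\sigma$. If $v$ is not the root, its strategy follows $\tau$ with probability $P_\tau(z)$. If $v$ is the root, then $R(z)=1$, and the answer contains a query fact with probability $R_Q(z)$.

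*Proof.* For a run $\rho$, consider the event that the coins of $v$ are as in $\rho$ and each child $u$ follows $\rho(u)$. The procedure is deterministic, so this event occurs exactly when the execution is $\rho$. The events of distinct runs are therefore disjoint. By independence, the event of $\rho$ has probability $\pi(\rho)\prod_u z_{\rho(u)}$. Summing over the runs gives the result. ∎

We next bound the size of the system. Bags have $O(n)$ elements. Hence there is $N=2^{O(n\log n)}$ that bounds the number of shapes and, for each node, the numbers of its children, coins and facts.

A reactive sequence has at most $N+1$ pairs. It is determined by its length and by the first set, if any, in which each fact appears. So each shape has $2^{O(N\log N)}$ reactive sequences, and each sequence has $2^{O(N^2\log N)}$ runs. Thus $P$, $R$ and $R_Q$ can be written down in doubly exponential time.

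**Theorem 3.9.** The system $z=P(z)$ has a least nonnegative solution $y$. Moreover,
$$p_{\rm fin}=R(y),\qquad p_{\rm fin}(Q)=R_Q(y).$$

*Proof.* Let $\tau$ be a nonempty reactive sequence for $u$. Let $y^k_\tau$ be the probability that the true strategy of $u$ follows $\tau$ and that, for the last question of $\tau$, every active node is at distance less than $k$ from $u$. The node $u$ is itself active, so $y^0=0$.

Split the event that defines $y^{k+1}_\tau$ according to the run at $u$, as in Lemma 3.8. By Lemma 3.7, what remains is the event that defines $y^k_{\rho(u')}$ for each child $u'$ that is asked. These events depend on disjoint sets of coins. Hence $y^{k+1}=P(y^k)$.

The vectors $y^k$ increase and are bounded by 1, so they converge to a solution $y$. The coefficients of $P$ are nonnegative, so by induction every nonnegative solution dominates each $y^k$. Thus $y$ is the least one.

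The tree is finitely branching. Therefore $y_\tau$ is the probability that $u$ follows $\tau$ with finitely many active nodes. Splitting according to the run at the root, and using Lemma 3.4, gives the two equalities. ∎

We use two results on real closed fields. Their first-order theory has effective quantifier elimination (Tarski 1951), and its existential fragment is in PSPACE (Canny 1988).

For the lower bound we use a result of Calautti et al. (2022). Given a database and a set of guarded tuple-generating dependencies, deciding whether their semi-oblivious chase is finite is 2EXPTIME-complete. In that chase, each dependency is applied once for each instantiation of its frontier.

**Theorem 3.10 (Decidability of almost-sure termination).** For weakly frontier-guarded programs the following hold.

(a) The numbers $p_{\rm fin}$ and $p_{\rm fin}(Q)$ are algebraic and can be computed exactly. They can be compared with a given rational number in 2EXPSPACE.

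(b) Almost-sure termination on a given database is in 2EXPSPACE and is 2EXPTIME-hard.

(c) Deciding whether $p_{\rm fin}>0$ is 2EXPTIME-complete.

(d) Deciding whether the chase has finite expected size is in 2EXPSPACE.

*Proof.* (a) Since $R$ has nonnegative coefficients, $p_{\rm fin}$ is the minimum of $R$ over the nonnegative solutions of $z=P(z)$. Quantifier elimination shows that this number is algebraic and computes it. Moreover, $p_{\rm fin}<\theta$ holds if and only if
$$\exists z\,\bigl(z\ge0\ \wedge\ z=P(z)\ \wedge\ R(z)<\theta\bigr),$$
and the same is true with $\le$ in place of $<$. These are existential sentences of doubly exponential length, so Canny's theorem applies. The other comparisons are Boolean combinations of these two. The argument for $R_Q$ is identical.

(b) and (c). The upper bound in (b) follows from (a). For (c), repeatedly mark $z_\tau$ when some monomial of $P_\tau$ has only marked variables. By the iteration in Theorem 3.9, this marks exactly the variables with $y_\tau>0$, in time polynomial in the system. Then $p_{\rm fin}>0$ if and only if some monomial of $R$ has only marked variables.

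For hardness, replace each guarded dependency $B\to\exists z_1\cdots z_k\,H$ with frontier $\bar x$ by the rules
$$B\to A_0(\bar x),$$
$$A_{i-1}(\bar x,z_1,\dots,z_{i-1})\to A_i(\bar x,z_1,\dots,z_{i-1},f_i[\bar x,z_1,\dots,z_{i-1}])\quad(1\le i\le k),$$
and by $A_k(\bar x,z_1,\dots,z_k)\to\alpha$ for each atom $\alpha$ of $H$. All the symbols $A_i$ and $f_i$ are new. The resulting program is frontier-guarded and has no coins. Its chase is the semi-oblivious chase, up to renaming, with $k+1$ auxiliary atoms for each application of the dependency. So $p_{\rm fin}$ is 1 if that chase is finite and 0 otherwise.

(d) First check that $p_{\rm fin}=1$, which is necessary. It then suffices to decide whether the expected number of active nodes is finite, since each node is the home of at most $N$ atoms.

Delete the variables with $y_\tau=0$ and the monomials that contain them. Then keep only the variables that can be reached from $R$ by repeatedly passing to a variable of the current polynomial and to its equation. The restriction of $y$ is still the least nonnegative solution.

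Let $e^k_\tau$ be the expectation of the following quantity. On the event that defines $y_\tau$, it is the number of active nodes at distance less than $k$ from $u$. Elsewhere it is zero. Let $J$ be the Jacobian of $P$. Splitting according to runs gives
$$e^0=0,\qquad e^{k+1}=y+J(y)\,e^k.$$
Put $e=\lim e^k$. The expected number of active nodes is $\nabla R(y)\cdot e$. Every remaining variable is reached through positive partial derivatives, so this number is finite exactly when all entries of $e$ are finite.

In that case $(y,e)$ is a nonnegative solution of
$$z=P(z),\qquad e'=z+J(z)\,e'.$$
Conversely, a nonnegative solution $(z,e')$ has $z\ge y$, and so $e'\ge e^k$ for all $k$ by induction. The question is thus again an existential sentence of doubly exponential length. ∎

### 3.3 Frontier-guarded programs

If $\Pi$ is frontier-guarded and no query is considered, then (G) holds when $K$ contains only the constants of $\Pi$. With this choice, the shapes and the system $P$ do not depend on the database. This has two consequences.

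The first is a probabilistic counterpart of the critical instance of Marnette (2009). Let $w\ge1$ bound the arities of the continuous symbols. Let $D^*$ consist of all atoms over the predicates of $\Pi$ and the constants $K\cup\{a_1,\dots,a_w\}$, where the $a_i$ are new.

**Theorem 3.11.** A frontier-guarded program terminates almost surely on every database if and only if it does so on $D^*$. This property is decidable in 2EXPSPACE.

*Proof.* Suppose that the chase of some $D$ is infinite with positive probability. The root has finitely many children. So for one of them, $u=f(\bar t)$, the input $M\cap I(u)$ makes infinitely many nodes active with positive probability.

After renaming the constants of $D$ outside $K$, we may assume that $\bar t$ lies in $K\cup\{a_1,\dots,a_w\}$. Then $u$ is also a node of the tree for $D^*$, with the same subtree. Use the same world for both databases.

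By Lemma 3.4, the closure of $D^*$ contains every atom and every match in $I(u)$. It also contains the same coin facts in $I(u)$ as $M$ does. So $u$ receives at least the input $M\cap I(u)$. By monotonicity, the chase of $D^*$ is infinite with positive probability.

The other direction is trivial. Since $D^*$ has only linearly many constants, the size bounds of Section 3.2 apply with $n=O(|\Pi|)$. ∎

**Theorem 3.12.** For each fixed frontier-guarded program, almost-sure termination on a given database is in coNP. For some fixed program it is coNP-complete.

*Proof.* Let $x_\tau$ be the probability that the true strategy follows $\tau$. Then $0\le y\le x$, and $R(x)=1$ by Lemma 3.8. Hence
$$1-p_{\rm fin}=\sum_\rho\pi(\rho)\Bigl(\prod_u x_{\rho(u)}-\prod_u y_{\rho(u)}\Bigr),$$
where $\rho$ ranges over the runs at the root. This sum is positive exactly when some run has $x_{\rho(u)}>0$ for all children $u$ and $y_{\rho(u)}<x_{\rho(u)}$ for at least one of them.

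For a fixed program there are finitely many variables, so these two conditions are given by a fixed table. The root has polynomially many coins, clauses and children. A run can therefore be guessed and checked in polynomial time.

For hardness, let $c$ be a fair coin with values 0 and 1, and take the program

```
Var(x)                          -> Value(x,c[x])
Sat(i), Lit(i,j,x,b), Value(x,b) -> Sat(j)
Sat(i), Last(i)                 -> N(i)
N(x)                            -> N(f[x])
```

Encode a formula in conjunctive normal form with $m$ clauses as follows. The database contains $\mathit{Sat}(0)$, $\mathit{Last}(m)$, and $\mathit{Var}(x)$ for each propositional variable $x$. It contains $\mathit{Lit}(i-1,i,x,b)$ whenever setting $x$ to $b$ satisfies clause $i$. The chase is infinite exactly when the coins satisfy the formula. So termination is almost sure exactly when the formula is unsatisfiable. ∎

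## 4 Infinite outcomes

We return to weakly frontier-guarded programs and to $K=C$. The vector $x$ of the true strategies solves $z=P(z)$ and satisfies $p(Q)=R_Q(x)$, by Lemmas 3.4, 3.7 and 3.8. In general, however, $x$ is not the least solution, since $y$ counts only finite subtrees. There can also be solutions that describe facts with no derivation.

**Example 4.1.** Consider the database $\{N(a)\}$ and the rules
$$N(x)\to E(x,f[x]),\qquad E(x,y)\to N(y),\qquad E(x,y),G(y)\to G(x).$$
The chase is an infinite path on which $G$ never holds. Yet if a node is told by its child that the third rule applies, it reports the same to its own parent. This false report is consistent at every node of the path.

The next condition singles out the vectors that describe random strategies. It is the sequence form of Koller et al. (1996).

**Definition 4.2 (Consistent vector).** A vector $z\ge0$ is *consistent* if, for every shape, every reactive sequence $\tau$ and every question $S$ after $\tau$,
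$$\sum_{O\supseteq S}z_{\tau(S,O)}=z_\tau .$$

The vector of any random strategy is consistent. Conversely, let $z$ be consistent. For each pair $(\tau,S)$ independently, choose the answer $O$ with probability $z_{\tau(S,O)}/z_\tau$, and choose arbitrarily when $z_\tau=0$. The resulting random strategy follows each $\tau$ with probability $z_\tau$.

Distinct consistent vectors are incomparable coordinate by coordinate, so none of them is least. Nevertheless, the true one minimizes the probability of the query.

**Theorem 4.3.** We have
$$p(Q)=\min\{R_Q(z)\mid z\text{ is consistent and }z=P(z)\}.$$

*Proof.* The vector $x$ attains the value $p(Q)$. Let $z$ be any consistent solution, and fix a finite $d\ge1$.

Give each node at depth $d$ an independent random strategy with vector $z$, independent of the world. Let each node at smaller depth run the saturation procedure with its coins from the world. Apply Lemma 3.8 level by level. Since $P(z)=z$, the strategies at every positive depth up to $d$ have vector $z$. Hence the answer of the root contains a query fact with probability $R_Q(z)$.

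We claim that every answer $O$ given by a node $v$ at depth at most $d$ satisfies $\Phi_v^d(O)=O$. At depth $d$ this is trivial, because no clauses or coin facts are used.

Let $v$ have smaller depth, and consider its set $W$ when it answers. For each child $u$, the set $W\cap I(u)$ is an answer of $u$ or contains no trigger of $u$. In either case it is fixed by $\Phi_u^d$, by induction or by Lemma 3.5(a). So Lemma 3.5(b) applies and gives $\Phi_v^d(O)\subseteq W\cap I(v)=O$. This proves the claim.

The answer of the root contains $D$. By the claim it therefore contains $\Phi^d_{\rm root}(D)$. Query facts have no terms, so they lie in the interface of the root. It follows that
$$R_Q(z)\ \ge\ \Pr\bigl[M^d_{\rm root}(D)\text{ contains a query fact}\bigr].$$
Every derivation is finite. Hence the events on the right increase with $d$ to the event that $M$ contains a query fact. By Lemma 3.4, their probabilities tend to $p(Q)$. Thus $R_Q(z)\ge p(Q)$. ∎

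**Corollary 4.4 (Decidability of inference).** For weakly frontier-guarded programs, $p(Q)$ is an algebraic number that can be computed exactly. It can be compared with a given rational number in 2EXPSPACE.

*Proof.* Consistency is expressed by doubly exponentially many linear constraints. The proof of Theorem 3.10(a) therefore applies to the minimum in Theorem 4.3. ∎

By inclusion and exclusion, the probabilities of Boolean combinations of conjunctive queries are computable algebraic numbers too. So are their conditional probabilities given any such combination of positive probability.

## 5 Other dialects

Two observations explain the choices made in Section 2. The first is that condition (S) cannot be dropped.

**Proposition 5.1.** Without (S), almost-sure termination on a given database is undecidable, even if there are no coins and each rule has a body atom that contains all its variables.

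*Proof.* It is undecidable whether a two-counter machine started with empty counters visits finitely many configurations. Otherwise we could decide its halting problem (Minsky 1967), by simulating it, in the finite case, until it halts or repeats a configuration.

Represent the number $k$ by $f^k(0)$, and start from the atom $Q_0(0,0)$. An increment of the first counter, from state $i$ to state $j$, becomes
$$Q_i(x,y)\to Q_j(f[x],y),\qquad Q_i(x,y)\to \mathit{Up}(x).$$
An instruction that goes to state $j$ if the first counter is zero, and otherwise decrements it and goes to state $k$, becomes
$$Q_i(0,y)\to Q_j(0,y),\qquad Q_i(x,y),S(x',x,y)\to Q_k(x',y).$$
The second counter is treated by exchanging the two arguments of the predicates $Q_i$. Finally, add
$$\mathit{Up}(x)\to S(x,f[x],0),\qquad S(x',x,y),\mathit{Up}(y)\to S(x',x,f[y]).$$
Once a counter has reached the value $m$, these rules derive $S(k,k+1,l)$ for all $k<m$ and $l\le m$. So the atoms $Q_i$ are exactly the visited configurations, and the chase is finite exactly when the counters stay bounded. ∎

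The second observation is that the usual infinite discrete distributions, with fixed parameters, cannot by themselves make a program diverge with positive probability. Call a discrete distribution *light-tailed* if the mass outside its $m$ most likely values decreases faster than every power of $1/m$. Poisson and geometric distributions are light-tailed.

**Proposition 5.2.** If every symbol of a program has a fixed light-tailed discrete distribution, then the program terminates almost surely on every database. No guardedness is needed.

*Proof.* Let $V_m$ consist of the constants that occur in the rules and the database, together with the $m$ most likely values of each distribution. There are polynomially many random terms with arguments in $V_m$, as a function of $m$. By the union bound, the probability that one of them takes a value outside $V_m$ tends to zero. If none does, the chase uses only values from $V_m$ and is finite. ∎

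## 6 Conclusions

We have given an exact and decidable criterion for almost-sure termination of weakly frontier-guarded Generative Datalog. We have also given exact inference for these programs, whether or not infinite outcomes are counted. All these results come from one polynomial system, whose variables are the probabilities of the dialogues between a subtree and its parent.

Some questions remain. We have not closed the gap between 2EXPTIME and 2EXPSPACE in Theorem 3.10(b). Theorem 3.11 is proved only for frontier-guarded programs, and for databases that may use every predicate. We have not treated negation, coins whose bias depends on a sampled value, or programs that mix continuous and infinite discrete distributions.

Several lines of earlier work are close to ours. Calautti et al. (2015, 2022) decide termination of the semi-oblivious chase for guarded rules, which corresponds to programs without coins. On a given database their problem has polynomial data complexity, so by Theorem 3.12 coins make it harder unless P = NP. Probabilistic Datalog± (Ceylan et al. 2016) also combines existential rules with probabilities. There the random choices are finitely many and are fixed by the input, whereas here every new value brings new ones.

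The use of least solutions of polynomial systems, and of the existential theory of the reals to analyse them, follows Etessami and Yannakakis (2009). In their recursive Markov chains a call returns once and is then discarded. A subtree of the chase can be resumed, which is why our variables are indexed by reactive sequences.

Niwiński et al. (2023) prove that every monadic second-order property of a random tree has a computable algebraic probability. Combined with the encoding in Lemmas 3.2 and 3.4, their theorem offers another route to algebraicity and to decidability without a complexity bound. The direct construction given here provides the 2EXPSPACE bounds and the characterizations in Theorems 3.9 and 4.3.

Table 1 summarizes the results on a given database.

| Programs | Almost-sure termination | Comparing $p_{\rm fin}(Q)$ or $p(Q)$ with a rational |
|---|---|---|
| Weakly acyclic | always (Bárány et al.; Grohe et al.) | not studied here |
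| Frontier-guarded | **2EXPSPACE; coNP-complete in data complexity** | **2EXPSPACE** |
| Weakly frontier-guarded | **2EXPSPACE** | **2EXPSPACE** |
| Guarded, without (S) | **undecidable** | not studied here |
| Fixed light-tailed distributions only | **always** | not studied here |

*Table 1: Termination and inference. Results proved in this paper are in bold.*
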